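\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On best constants in entropy bounds for Wigner negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the R\'enyi orders at which the excess Wehrl entropy of a bosonic state bounds its Wigner negativity for every number of modes: they are exactly the orders at most $1/3$. At order $1/2$, where such a bound has been conjectured, it fails for three or more modes. For one mode we prove it for all states of large entropy, and we halve the known additive loss for the others. The proofs rest on a local representation of the Wigner function, which also gives the best constants in a family of $L^q$ bounds for cross-Wigner distributions.
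\end{abstract}

\section{Introduction}

The Wigner function and the Husimi function are the two standard phase-space descriptions of a quantum state, and both are also used in signal analysis. The Husimi function is a probability density, whereas the Wigner function of a non-Gaussian pure state takes negative values (Hudson \cite{Hu}). The $L^1$ norm of the Wigner function measures this negativity (Kenfack and \.Zyczkowski \cite{KZ}), which is a resource for quantum computation (Mari and Eisert \cite{ME}).

Coherent states minimize every R\'enyi entropy of the Husimi function (Lieb \cite{L78}, Lieb and Solovej \cite{LS}). Gagatsos \cite{Ga} recently conjectured a refinement at order $1/2$, in which the excess entropy bounds the logarithmic negativity. We study this question for all orders and all numbers of modes. Our main tool is to write $\int|W|$ as an average of Gaussian localizations, whose $L^2$ norms can be expressed exactly through the Husimi function.

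We work with $n$ modes in the Bargmann representation, and write $z\cdot w=\sum_jz_jw_j$ for $z,w\in\C^n$. For an entire function $F$ on $\C^n$ and $p>0$, set
\[
u_F(z)=|F(z)|\e^{-|z|^2/2},\qquad
\|F\|_p^p=\Bigl(\frac p{2\pi}\Bigr)^n\int_{\C^n}u_F(z)^p\dd z .
\]
The Fock space $\mathcal F^p$ consists of those $F$ with $\|F\|_p<\infty$. Lebesgue (quasi-)norms are written $\|\cdot\|_{L^p}$. The inner product of $\mathcal F^2$ is linear in its first argument, and it satisfies $\langle F,\e^{z\cdot\bar b}\rangle=F(b)$. The reflection
\[
(\Pi_\zeta F)(z)=F(2\zeta-z)\,\e^{2z\cdot\bar\zeta-2|\zeta|^2}
\]
is a unitary involution of $\mathcal F^2$. The cross-Wigner distribution is (Royer \cite{Ro})
\[
W(F,G)(\zeta)=(2/\pi)^n\langle\Pi_\zeta F,G\rangle .
\]
A state $\rho$ is a countable mixture of unit vectors $F_j\in\mathcal F^2$ with weights $\lambda_j$. Its Wigner and Husimi functions are
\[
W_\rho=\sum_j\lambda_jW(F_j,F_j),\qquad Q_\rho=\pi^{-n}\sum_j\lambda_ju_{F_j}^2 .
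\]
The vacuum $F=1$ gives $W_0(\zeta)=(2/\pi)^n\e^{-2|\zeta|^2}$ and $Q_0(z)=\pi^{-n}\e^{-|z|^2}$.

For $0<\alpha<1$, put
\[
N(\rho)=\|W_\rho\|_{L^1},\qquad
A_\alpha(\rho)=\frac{\|Q_\rho\|_{L^\alpha}}{\|Q_0\|_{L^\alpha}} .
\]
Then $\log A_\alpha=(\alpha^{-1}-1)\Delta_\alpha$, where $\Delta_\alpha\ge0$ is the excess of the R\'enyi entropy of $Q_\rho$ over that of $Q_0$. We take the conjectured bound in the form
\begin{equation}\label{eq:conj}
N(\rho)\le A_{1/2}(\rho),\qquad\text{that is,}\qquad \log N(\rho)\le\Delta_{1/2}(\rho).
\end{equation}
More generally, let $K_n(\alpha)$ be the least constant such that $N(\rho)\le K_n(\alpha)A_\alpha(\rho)$ for all $n$-mode states.

Gagatsos \cite{Ga} reduces his conjecture to pure states and proves it up to an additive constant $\log2$. For general $n$, a classical estimate from the theory of Feichtinger's algebra gives $K_n(1/2)\le2^n$ (Feichtinger \cite{Fe}, Gr\"ochenig \cite{Gr}, Chapter 12). The exponents for which bounds of this type hold with some finite constant are studied by Toft \cite{To} and Cordero and Nicola \cite{CN}.

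Our first theorem shows that the critical order is $1/3$. Define
\[
\kappa_\alpha=\sup_{0\le x<1}(1+x)^{1/2}(1-x)^{1/(2\alpha)-1},\qquad 0<\alpha\le1/2 .
\]
Then $\kappa_\alpha=1$ for $\alpha\le1/3$, $\kappa_\alpha>1$ for $\alpha>1/3$, and $\kappa_{1/2}=\sqrt2$.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{itemize}
\item[(a)] If $0<\alpha\le1/3$, then $K_n(\alpha)=1$. In particular, every state satisfies
\[
N(\rho)\le A_{1/3}(\rho).
\]
\item[(b)] If $1/3<\alpha\le1/2$, then $\kappa_\alpha^n/(2\pi)\le K_n(\alpha)\le\kappa_\alpha^n$.
\item[(c)] If $1/2<\alpha<1$, then $K_n(\alpha)=\infty$.
\item[(d)] If $n\ge3$, then $K_n(1/2)>1$, and \eqref{eq:conj} fails for some pure state.
\end{itemize}
\end{theorem}

The upper bounds come from a bilinear inequality whose best constant can be found exactly. It complements the sharp lower bounds on $\|W(F,G)\|_{L^q}$, $1\le q\le2$, of Lieb \cite{L90}.

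\begin{theorem}\label{thm:bilinear}
Let $0<p\le q<2$, and set
\[
C_{p,q}=\sup_{0\le x<1}(1+x)^{1/q-1/2}(1-x)^{1/p-1/q}.
\]
For all $F,G\in\mathcal F^p$,
\[
\|W(F,G)\|_{L^q}\le C_{p,q}^n\,\|W_0\|_{L^q}\,\|F\|_p\|G\|_p .
\]
The constant is best possible for every $n$.
\end{theorem}

For one mode, Theorem \ref{thm:main}(b) reduces the loss in \eqref{eq:conj} from $\log2$ to $\frac12\log2$. There is no loss at all once the entropy is large.

\begin{theorem}\label{thm:one}
Every one-mode state satisfies
\[
N(\rho)\le0.95\,A_{1/2}(\rho)+2.1\times10^8 .
\]
Consequently, \eqref{eq:conj} holds for $n=1$ whenever $\Delta_{1/2}(\rho)\ge23$.
\end{theorem}

These results leave two cases of \eqref{eq:conj} undecided: $n=2$, and one-mode states with $\Delta_{1/2}<23$. In particular, we do not prove the one-mode conjecture in full.

Section \ref{sec:repr} derives the local representation, and Section \ref{sec:aux} collects three elementary estimates. Theorems \ref{thm:bilinear} and \ref{thm:main} are proved in Section \ref{sec:best}, and Theorem \ref{thm:one} in Section \ref{sec:one}. The Gaussian computations are in the Appendix.

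\section{Representations}\label{sec:repr}

In this section, we express the local size of $W(F,G)$ through $u_F$ and $u_G$. Define
\[
\gamma(\zeta)=(4/\pi)^n\e^{-4|\zeta|^2},\qquad \Phi_z(\zeta)=\gamma(\zeta-z)^{1/2}.
\]
Thus $\gamma$ is a probability density, and $\int\Phi_z(\zeta)^2\dd z=1$ for every $\zeta$. We use the unitary Fourier transform
\[
\widehat h(w)=(2/\pi)^n\int_{\C^n}h(\zeta)\e^{4i\im(w\cdot\bar\zeta)}\dd\zeta .
\]
Given $F,G\in\mathcal F^2$, write $W=W(F,G)$ and
\begin{equation}\label{eq:U}
U_z(w)=u_F(z+w)u_G(z-w)=|F(z+w)G(z-w)|\,\e^{-|z|^2-|w|^2}.
\end{equation}
The map $(z,w)\mapsto(z+w,z-w)$ has real Jacobian $4^n$, so
\begin{equation}\label{eq:total}
\iint U_z(w)^p\dd w\dd z=(\pi/p)^{2n}\|F\|_p^p\|G\|_p^p .
\end{equation}

We start from the Gaussian case of a known identity (Gr\"ochenig \cite{Gr}, Lemma 14.5.1). The short proof fixes the normalization.

\begin{lemma}\label{lem:local}
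For all $z,w\in\C^n$, we have $|\widehat{W\Phi_z}(w)|=(4/\pi^3)^{n/2}U_z(w)$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{multline}\label{eq:identity}
\int W(\zeta)\,\e^{-2|\zeta-z|^2+2w\cdot\bar\zeta-2\bar w\cdot\zeta}\dd\zeta\\
=2^{-n}F(z+w)\overline{G(z-w)}\,\e^{-|z|^2-|w|^2+w\cdot\bar z-\bar w\cdot z}.
\end{multline}
Both sides are bounded sesquilinear forms on $\mathcal F^2$, and the exponentials span a dense subspace. We may therefore take $F(z)=\e^{z\cdot\bar a}$ and $G(z)=\e^{z\cdot\bar b}$. Then
\[
W(\zeta)=(2/\pi)^n\exp\bigl((2\zeta-b)\cdot\bar a+2b\cdot\bar\zeta-2|\zeta|^2\bigr).
\]
Since $\int\e^{-4|\zeta|^2+c\cdot\zeta+d\cdot\bar\zeta}\dd\zeta=(\pi/4)^n\e^{c\cdot d/4}$, the left-hand side of \eqref{eq:identity} is
\[
2^{-n}\exp\bigl((\bar a+\bar z-\bar w)\cdot(b+z+w)-b\cdot\bar a-2|z|^2\bigr).
\]
Expanding the product gives the right-hand side.
\end{proof}

Plancherel's theorem now yields the representation.

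\begin{corollary}\label{cor:repr}
For every $z\in\C^n$,
\[
(|W|^2*\gamma)(z)=(4/\pi^3)^n\int U_z(w)^2\dd w .
\]
\end{corollary}

Our extremal functions are the squeezed states $g_\tau(z)=\exp(\tau\,z\cdot z/2)$, where $\tau\in\C$ and $|\tau|<1$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:gauss}
Let $|\sigma|=|\tau|=t<1$. Then $W(g_\sigma,g_\tau)$ is a Schwartz function, and
\[
\|g_\tau\|_p^p=(1-t^2)^{-n/2},\qquad
\|W(g_\sigma,g_\tau)\|_{L^1}=\frac{|1-\sigma\bar\tau|^{n/2}}{(1-t^2)^n}.
\]
Moreover,
\[
|W(g_t,g_{-t})(\zeta)|=(2/\pi)^n(1+t^2)^{-n/2}\exp\Bigl(-2\,\frac{1-t^2}{1+t^2}\,|\zeta|^2\Bigr).
\]
\end{lemma}

We combine Corollary \ref{cor:repr} with the contractive embedding of Fock spaces (Janson \cite{Ja}, Carlen \cite{Ca}): every entire function $E$ on $\C^n$ satisfies
\begin{equation}\label{eq:carlen}
\|E\|_{p_2}\le\|E\|_{p_1},\qquad 0<p_1\le p_2<\infty .
\end{equation}

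\begin{proposition}\label{prop:smooth}
For $0<p\le2$ and $F,G\in\mathcal F^p$,
\[
\int(|W|^2*\gamma)^{p/2}\dd z\le(2/\pi^2)^{np/2}(\pi/p)^n\|F\|_p^p\|G\|_p^p .
\]
Equality holds for $(F,G)=(g_t,g_{-t})$, for every $0\le t<1$.
\end{proposition}

\begin{proof}
Fix $z$, and apply \eqref{eq:carlen} to $E(v)=F(z+v/\sqrt2)G(z-v/\sqrt2)$. By \eqref{eq:U}, this gives
\begin{equation}\label{eq:fibre}
\Bigl((2/\pi)^n\int U_z^2\dd w\Bigr)^{p/2}\le(p/\pi)^n\int U_z^p\dd w .
\end{equation}
Integrate over $z$, and use Corollary \ref{cor:repr} and \eqref{eq:total}.

For the pair $(g_t,g_{-t})$, we have $F(z+w)G(z-w)=\e^{2t\,z\cdot w}$. An exponential tilt of a Gaussian is a shifted Gaussian, so $U_z$ is a constant multiple of a translate of $\e^{-|w|^2}$. Hence \eqref{eq:fibre} is an equality for every $z$.
\end{proof}

\section{Auxiliary bounds}\label{sec:aux}

The function $W(F,F)$ is real, so its oscillating terms are cosines rather than complex exponentials. This produces a factor $2/\pi$, familiar from the negativity of cat states \cite{KZ}. We need it in the following quantitative form of Fej\'er's lemma, where $(\cdot,\cdot)$ is the real inner product.

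\begin{lemma}\label{lem:cos}
Let $h\colon\R^d\to\C$ be integrable with integrable gradient, and let $\xi\ne0$. Then
\[
\biggl|\int\bigl|\re\bigl(\e^{i(\xi,\zeta)}h(\zeta)\bigr)\bigr|\dd\zeta-\frac2\pi\|h\|_{L^1}\biggr|
\le\frac{\pi\|\nabla h\|_{L^1}}{2|\xi|}.
\]
\end{lemma}

\begin{proof}
For $|\theta|\le\pi/2$, a change of variable turns the integral into
\[
\int\bigl|\re\bigl(\e^{i\theta}\e^{i(\xi,\zeta)}h(\zeta+\theta\xi/|\xi|^2)\bigr)\bigr|\dd\zeta .
\]
Removing the shift in $h$ changes this by at most $|\theta|\,\|\nabla h\|_{L^1}/|\xi|$. Now average over $\theta\in[-\pi/2,\pi/2]$, noting that $|\re(\e^{i\theta}c)|$ has mean $2|c|/\pi$.
\end{proof}

The other two bounds concern $n=1$. Let $B(b,R)$ be the disc with centre $b$ and radius $R$.

\begin{lemma}\label{lem:band}
Let $s\colon\C\to[-1,1]$ be measurable. For all $z\in\C$, $b\ne0$ and $R>0$,
\[
\|\widehat{s\Phi_z}\|_{L^2(B(b,R))}\le\min\Bigl\{1,\ \frac2\pi+\frac{1+2R}{|b|}\Bigr\}.
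\]
\end{lemma}

\begin{proof}
The bound $1$ follows from Plancherel's theorem. By duality, the left-hand side equals
\[
\re\int s(\zeta)\Phi_z(\zeta)k(\zeta)\e^{i(\xi,\zeta)}\dd\zeta
\]
for some $\xi$ with $|\xi|=4|b|$ and some $k$ with $\|k\|_{L^2}=1$ whose frequencies have modulus at most $4R$. Thus $\|\nabla k\|_{L^2}\le4R$. Since $\|\Phi_z\|_{L^2}=1$ and $\|\nabla\Phi_z\|_{L^2}=2$, the function $h=\Phi_zk$ satisfies $\|h\|_{L^1}\le1$ and $\|\nabla h\|_{L^1}\le2+4R$. As $s$ is real and $|s|\le1$, the claim follows from Lemma \ref{lem:cos}.
\end{proof}

The last bound is a local version of \eqref{eq:carlen} for $p_1=1$ and $p_2=2$.

\begin{lemma}\label{lem:localcarlen}
Let $U(w)=|E(w)|\e^{-|w|^2}$ with $E$ entire on $\C$. For $b\in\C$ and $R,L>0$,
\[
\|U\|_{L^2(B(b,R))}\le\bigl(2\pi(1-\e^{-2L^2})\bigr)^{-1/2}\|U\|_{L^1(B(b,R+L))}.
\]
\end{lemma}

\begin{proof}
The function $v\mapsto|E(w+v)E(w-v)|$ is subharmonic. Integrating it against the radial weight $\e^{-2|v|^2}$ over $|v|\le L$ gives
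\[
\frac\pi2(1-\e^{-2L^2})\,U(w)^2\le\int_{|v|\le L}U(w+v)U(w-v)\dd v .
\]
Integrate over $w\in B(b,R)$. Both $w+v$ and $w-v$ lie in $B(b,R+L)$, and the change to these variables has Jacobian $4$.
\end{proof}

\section{Best constants}\label{sec:best}

We first remove the smoothing in Proposition \ref{prop:smooth}, which proves Theorem \ref{thm:bilinear}. We then use superpositions to turn bilinear examples into states.

\subsection{An upper bound}

\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
Write
\[
\mathcal R(F,G)=\frac{\|W(F,G)\|_{L^q}}{\|W_0\|_{L^q}\|F\|_p\|G\|_p}.
\]
Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:ratio}
\mathcal R(g_t,g_{-t})=\bigl[(1+t^2)^{1/q-1/2}(1-t^2)^{1/p-1/q}\bigr]^n,
\end{equation}
so no constant below $C_{p,q}^n$ is admissible. For the upper bound, set $p_0=2q/(4-q)<q$ and consider three cases.

\emph{Case $p=q$.} Jensen's inequality gives $|W|^q*\gamma\le(|W|^2*\gamma)^{q/2}$. By Proposition \ref{prop:smooth},
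\[
\|W\|_{L^q}^q\le(2/\pi^2)^{nq/2}(\pi/q)^n\|F\|_q^q\|G\|_q^q .
\]
Since $\|W_0\|_{L^q}^q=(2/\pi)^{nq}(\pi/(2q))^n$, we obtain $\mathcal R(F,G)\le2^{n(1/q-1/2)}=C_{q,q}^n$.

\emph{Case $p_0\le p<q$.} We use the sharp converse of Young's inequality (Brascamp and Lieb \cite{BL}; see also Barthe \cite{Ba}). Let $r,s,v\in(0,1)$ satisfy $1/s+1/v=1+1/r$. That result states that, among nonnegative functions $h,k$ on $\R^d$, the ratio $\|h*k\|_{L^r}/(\|h\|_{L^s}\|k\|_{L^v})$ is minimized by
\[
h(\zeta)=\exp\Bigl(-\frac{\lambda|\zeta|^2}{1/s-1}\Bigr),\qquad
k(\zeta)=\exp\Bigl(-\frac{\lambda|\zeta|^2}{1/v-1}\Bigr),
\]
for any $\lambda>0$.

Take $r=p/2$, $s=q/2$ and $\lambda=4(1/r-1/s)$, so that $k$ is a multiple of $\gamma$. There is then a constant $c$ such that
\begin{equation}\label{eq:young}
\|h\|_{L^{q/2}}\le c\,\|h*\gamma\|_{L^{p/2}}
\end{equation}
for every measurable $h\ge0$; monotone convergence removes any integrability assumption. Equality holds for multiples of $\e^{-2a|\zeta|^2}$, where
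\[
a=2\,\frac{1/p-1/q}{1/q-1/2}.
\]
The assumption $p_0\le p<q$ says that $0<a\le2$. Hence $a=2(1-t^2)/(1+t^2)$ for some $t\in[0,1)$.

Apply \eqref{eq:young} to $h=|W|^2$, followed by Proposition \ref{prop:smooth}. This bounds $\mathcal R(F,G)$ by a constant independent of $F$ and $G$. By Lemma \ref{lem:gauss} and Proposition \ref{prop:smooth}, both steps are equalities for $(g_t,g_{-t})$. The constant therefore equals $\mathcal R(g_t,g_{-t})$, which is at most $C_{p,q}^n$. For $p=p_0$ we have $t=0$, and the constant is $1$.

\emph{Case $p<p_0$.} The result for $p_0$ and \eqref{eq:carlen} give $\mathcal R(F,G)\le1\le C_{p,q}^n$.
\end{proof}

\subsection{A lower bound}

For a pure state given by a unit vector $F$, we have
\begin{equation}\label{eq:pure}
N=\|W(F,F)\|_{L^1},\qquad A_\alpha=\|F\|_{2\alpha}^2 .
\end{equation}
Both expressions are homogeneous of degree two, so normalization plays no role in their ratio.

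\begin{proposition}\label{prop:separate}
Let $p>0$, and let $F_j=g_{\tau_j}$ for $1\le j\le m$, with $|\tau_1|=\dots=|\tau_m|<1$. There are functions $H_R\in\mathcal F^p\cap\mathcal F^2$ such that, as $R\to\infty$,
\begin{align*}
\|H_R\|_p^p&\to\sum_j\|F_j\|_p^p,\\
\|W(H_R,H_R)\|_{L^1}&\to\sum_j\|W(F_j,F_j)\|_{L^1}+\frac2\pi\sum_{j\ne k}\|W(F_j,F_k)\|_{L^1}.
\end{align*}
\end{proposition}

\begin{proof}
The displacement $(T_aF)(z)=F(z-a)\e^{z\cdot\bar a-|a|^2/2}$ is unitary, and $u_{T_aF}=u_F(\cdot-a)$. Direct substitution gives
\[
T_aT_b=\e^{-i\im(a\cdot\bar b)}T_{a+b},\qquad \Pi_\zeta=T_{2\zeta}\Pi_0,\qquad \Pi_0T_a=T_{-a}\Pi_0 .
\]
It follows that
\begin{equation}\label{eq:cov}
W(T_aF,T_bG)(\zeta)=\e^{2i\im(\zeta\cdot(\bar a-\bar b))-i\im(b\cdot\bar a)}\,W(F,G)\Bigl(\zeta-\frac{a+b}2\Bigr).
\end{equation}
Let $a_j=(2^j,0,\dots,0)$ and $H_R=\sum_jT_{Ra_j}F_j$. The sums $a_j+a_k$ with $j\le k$ are distinct.

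Suppose that finitely many functions are dominated by translates of fixed $L^p$ functions, and that the distances between the translations tend to infinity. Then the $p$th power of the $L^p$ norm is asymptotically additive over them, as one sees by truncating to bounded supports. Applied to the terms of $H_R(z)\e^{-|z|^2/2}$, this gives the first limit.

For the second limit, apply the same observation in $L^1$ to
\[
W(H_R,H_R)=\sum_jW(T_{Ra_j}F_j,T_{Ra_j}F_j)+2\sum_{j<k}\re W(T_{Ra_j}F_j,T_{Ra_k}F_k).
\]
By \eqref{eq:cov}, the term with indices $j\le k$ is centred at $R(a_j+a_k)/2$. For $j<k$, it is modulated at frequency $2R|a_j-a_k|$. By Lemma \ref{lem:cos}, its real part has $L^1$ norm tending to $(2/\pi)\|W(F_j,F_k)\|_{L^1}$.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be a mixture of pure states $\rho_j$. The triangle inequality in $L^1$ and the reverse Minkowski inequality in $L^\alpha$ give
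\begin{equation}\label{eq:mixed}
N(\rho)\le\sum_j\lambda_jN(\rho_j),\qquad \sum_j\lambda_jA_\alpha(\rho_j)\le A_\alpha(\rho).
\end{equation}
It therefore suffices to prove the upper bounds for pure states. For $\alpha\le1/2$, Theorem \ref{thm:bilinear} and \eqref{eq:pure} yield
\[
K_n(\alpha)\le C_{2\alpha,1}^n=\kappa_\alpha^n .
\]
The vacuum shows that $K_n(\alpha)\ge1$. This proves (a) and the upper bound in (b).

For the lower bound in (b), apply Proposition \ref{prop:separate} with $p=2\alpha$ to $g_t$ and $g_{-t}$. Discard the diagonal terms, use \eqref{eq:ratio} with $q=1$, and optimize over $t$. This gives
\[
K_n(\alpha)\ge\frac4\pi\,2^{-1/\alpha}\kappa_\alpha^n\ge\frac{\kappa_\alpha^n}{2\pi}.
\]

For (c), take $F_1=\dots=F_m=1$. Then $K_n(\alpha)\ge(2/\pi)m^{2-1/\alpha}$, which is unbounded in $m$.

For (d), take $p=1$ and $\tau_j=t\e^{2\pi ij/m}$. Lemma \ref{lem:gauss} and Proposition \ref{prop:separate} give
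\[
K_n(1/2)\ge\frac2{\pi m}\sum_{l=1}^{m-1}|1-t^2\e^{2\pi il/m}|^{n/2}.
\]
Letting $t\uparrow1$ and then $m\to\infty$, we obtain
\[
K_n(1/2)\ge\frac2\pi I_n,\qquad I_n=\frac1{2\pi}\int_0^{2\pi}|1-\e^{i\theta}|^{n/2}\dd\theta .
\]
Apply Parseval's identity to $(1-z)^{3/4}=1-\frac34z-\frac3{32}z^2-\cdots$. It shows that
\[
I_3>1+\frac9{16}+\frac9{1024}>1.571>\frac\pi2 .
\]
For $n\ge3$, Jensen's inequality gives $I_n\ge I_3^{n/3}>\pi/2$. All the states used here are pure, so (d) follows.
\end{proof}

\section{One mode}\label{sec:one}

For $n=1$, the bilinear constant $\sqrt2$ is smaller than $\pi/2$. We show that the factor $2/\pi$ is gained at all local frequencies outside a fixed disc, while the frequencies inside the disc contribute a bounded amount. The numerical values below are not optimized.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:mixed}, we may consider a pure state $F\in\mathcal F^1$ with $\|F\|_2=1$. Let $W=W(F,F)$, let $s$ be its sign, and set $S_z=|\widehat{s\Phi_z}|$. Parseval's identity and Lemma \ref{lem:local} give
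\begin{equation}\label{eq:start}
N=\iint(W\Phi_z)(s\Phi_z)\dd\zeta\dd z\le2\pi^{-3/2}\iint U_z(w)S_z(w)\dd w\dd z .
\end{equation}

Choose $L=2$, $R=200$ and $b_0=20000$. Since $2/\pi+(1+2R)/b_0<0.657$, Lemma \ref{lem:band} shows that
\[
\|S_z\|_{L^2(B(b,R))}\le0.657+0.343\cdot\mathbf 1\{|b|<b_0\}.
\]
Average over the discs $B(b,R)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:localcarlen} yield
\begin{align*}
\int U_zS_z\dd w
&\le\frac1{\pi R^2}\int\|U_z\|_{L^2(B(b,R))}\|S_z\|_{L^2(B(b,R))}\dd b\\
&\le\frac\eta{\sqrt{2\pi}}\biggl(0.657\int U_z\dd w+0.343\int_{|w|\le b_1}U_z\dd w\biggr),
\end{align*}
where
\[
\eta=(1+L/R)^2(1-\e^{-2L^2})^{-1/2}<1.0204,\qquad b_1=b_0+R+L=20202 .
\]

It remains to integrate over $z$. By \eqref{eq:total} and \eqref{eq:pure}, $\iint U_z\dd w\dd z=\pi^2A_{1/2}$. For each $w$, the Cauchy--Schwarz inequality gives
\[
\int U_z(w)\dd z\le\int u_F^2\dd z=\pi .
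\]
Hence $\iint_{|w|\le b_1}U_z\dd w\dd z\le\pi^2b_1^2$. Substituting in \eqref{eq:start}, we arrive at
\[
N\le\sqrt2\,\eta\,\bigl(0.657A_{1/2}+0.343\,b_1^2\bigr)\le0.95A_{1/2}+2.1\times10^8 .
\]
If $\Delta_{1/2}\ge23$, then $0.05A_{1/2}\ge0.05\,\e^{23}>4\times10^8$, and so $N\le A_{1/2}$.
\end{proof}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
All quantities factorize over the modes, so let $n=1$. We use twice the formula
\begin{equation}\label{eq:gaussint}
\int_\C\exp\bigl(-a|\zeta|^2+\re(b\zeta^2)\bigr)\dd\zeta=\frac\pi{\sqrt{a^2-|b|^2}},\qquad a>|b|.
\end{equation}
With $a=p/2$ and $b=p\tau/2$, it gives the value of $\|g_\tau\|_p$.

Set $D=1-\sigma\bar\tau$ and $\beta=2(\bar\zeta-\sigma\zeta)$. Then
\[
(\Pi_\zeta g_\sigma)(z)=\exp\bigl(\sigma z^2/2+\beta z+2\sigma\zeta^2-2|\zeta|^2\bigr).
\]
Let $X$ be a standard normal random variable, and choose $c$ with $c^2=\bar\tau$. We have $g_\tau(z)=\mathbb E\,\e^{z\bar cX}$, and the expectation converges in $\mathcal F^2$ because $t<1$. Therefore $\langle H,g_\tau\rangle=\mathbb E\,H(cX)$ for every $H\in\mathcal F^2$. Since
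\[
\mathbb E\exp\bigl(\sigma\bar\tau X^2/2+\beta cX\bigr)=D^{-1/2}\exp\bigl(\bar\tau\beta^2/(2D)\bigr),
\]
we obtain
\[
W(g_\sigma,g_\tau)(\zeta)=\frac2{\pi\sqrt D}\exp\Bigl(\frac2D\bigl[\sigma\zeta^2+\bar\tau\bar\zeta^2-(1+\sigma\bar\tau)|\zeta|^2\bigr]\Bigr).
\]
The real part of the exponent is $-a|\zeta|^2+\re(b\zeta^2)$, with
\[
a=\frac{2(1-t^4)}{|D|^2},\qquad b=\frac{2(1-t^2)(\sigma+\tau)}{|D|^2}.
\]
The identity $(1+t^2)^2-|\sigma+\tau|^2=|D|^2$ shows that
\[
\sqrt{a^2-|b|^2}=\frac{2(1-t^2)}{|D|}>0 .
\]
Thus $W(g_\sigma,g_\tau)$ is a Schwartz function, and by \eqref{eq:gaussint} its $L^1$ norm is $|D|^{1/2}/(1-t^2)$. For $\sigma=t$ and $\tau=-t$, we have $D=1+t^2$ and $b=0$, which gives the last formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Barthe, F. (1998). Optimal Young's inequality and its converse: a simple proof. \emph{Geom. Funct. Anal.} \textbf{8} 234--242.

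\bibitem{BL} Brascamp, H.J. and Lieb, E.H. (1976). Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} \textbf{20} 151--173.

\bibitem{Ca} Carlen, E.A. (1991). Some integral identities and inequalities for entire functions and their application to the coherent state transform. \emph{J. Funct. Anal.} \textbf{97} 231--249.

\bibitem{CN} Cordero, E. and Nicola, F. (2018). Sharp integral bounds for Wigner distributions. \emph{Int. Math. Res. Not.} \textbf{2018} 1779--1807.

\bibitem{Fe} Feichtinger, H.G. (1981). On a new Segal algebra. \emph{Monatsh. Math.} \textbf{92} 269--289.

\bibitem{Ga} Gagatsos, C.N. (2026). Wigner negativity costs phase-space area: A conjectured refinement of the Lieb--Solovej inequality at R\'enyi order one half. Preprint, arXiv:2611.30969.

\bibitem{Gr} Gr\"ochenig, K. (2001). \emph{Foundations of Time-Frequency Analysis}. Boston: Birkh\"auser.

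\bibitem{Hu} Hudson, R.L. (1974). When is the Wigner quasi-probability density non-negative? \emph{Rep. Math. Phys.} \textbf{6} 249--252.

\bibitem{Ja} Janson, S. (1983). On hypercontractivity for multipliers on orthogonal polynomials. \emph{Ark. Mat.} \textbf{21} 97--110.

\bibitem{KZ} Kenfack, A. and \.Zyczkowski, K. (2004). Negativity of the Wigner function as an indicator of non-classicality. \emph{J. Opt. B} \textbf{6} 396--404.

\bibitem{L78} Lieb, E.H. (1978). Proof of an entropy conjecture of Wehrl. \emph{Comm. Math. Phys.} \textbf{62} 35--41.

\bibitem{L90} Lieb, E.H. (1990). Integral bounds for radar ambiguity functions and Wigner distributions. \emph{J. Math. Phys.} \textbf{31} 594--599.

\bibitem{LS} Lieb, E.H. and Solovej, J.P. (2014). Proof of an entropy conjecture for Bloch coherent spin states and its generalizations. \emph{Acta Math.} \textbf{212} 379--398.

\bibitem{ME} Mari, A. and Eisert, J. (2012). Positive Wigner functions render classical simulation of quantum computation efficient. \emph{Phys. Rev. Lett.} \textbf{109} 230503.

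\bibitem{Ro} Royer, A. (1977). Wigner function as the expectation value of a parity operator. \emph{Phys. Rev. A} \textbf{15} 449--450.

\bibitem{To} Toft, J. (2004). Continuity properties for modulation spaces, with applications to pseudo-differential calculus, I. \emph{J. Funct. Anal.} \textbf{207} 399--429.

\end{thebibliography}
\end{document}
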